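\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Zp}{\mathbb Z_{\ge0}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}

\title{Perturbative/non-perturbative relations at higher genus\\ from a single perturbative series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for the anharmonic oscillator of any degree the instanton function $A$ is given by an explicit formula in terms of the perturbative function $B$ of the same oscillator. No other period and no deformation of the potential is needed, whatever the genus of the spectral curve. The coefficients of $A$ are obtained by interpolating those of $B$ to fractional orders, and $N$ orders of perturbation theory give $2N+2$ orders of the instanton expansion. We prove that the resulting series governs the resonance widths to all orders, so that the identification of $A$ with the barrier period need not be assumed. We also find, in closed form and at every order, the rational functions whose residues are the turning-point terms of the quantum bilinear identity. Gahramanov obtained them through $\hbar^8$. Our argument applies on any compact Riemann surface, and on the torus it proves the cancellation conjectured by Koz\c{c}az.
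\end{abstract}

\section{Introduction}

The resonances of the anharmonic oscillators
\begin{equation}
H=-\frac12\frac{\dd^2}{\dd q^2}+\frac{q^2}2-u^{p/2}q^{d},\qquad d=p+2\ge3,\quad u>0,
\label{eq:H}
\end{equation}
are described by two formal series, the perturbative function $B(E,u)$ and the instanton function $A(E,u)$ \cite{ZJJ,JSZ}. The usual coupling is $g=u^p$ for odd $d$ and $g=-u^{p/2}$ for even $d$. We write $|g|=u^\ell$, so that $\ell=p$ or $\ell=p/2$. For $d=3,4$ the spectral curve has genus one, and a perturbative/non-perturbative (P/NP) relation computes $A$ from $B$ order by order \cite{AC,DU,GT,GM,BDU}. For $d\ge5$ this relation fails \cite{GT}. The series $B$ has rational coefficients and integer powers of $g$, whereas $A$ in general has transcendental coefficients and all powers of $u$.

Several extensions to higher genus have appeared recently, all based on the Riemann bilinear identity. T\"ure and \"Unsal \cite{TU} found a relation for \eqref{eq:H} in which the remaining, passive periods enter together with $A$ and $B$. Gahramanov \cite{Gah} wrote it as a Whitham flow, whose coefficient is a pairing that involves the dual period. He computed this pairing at low orders by a residue calculus, assuming that $A$ is the barrier period. Koz\c{c}az \cite{Koz}, Kaya, Konya and Koz\c{c}az \cite{KKK}, and \c{C}avu\c{s}o\u{g}lu and Tezgin \cite{CT} obtain closed systems of equations by varying the moduli of the potential. Dunne, T\"ure and \"Unsal \cite{DTU} determine the instanton functions of a multi-well potential from the perturbative series in all its wells, known as functions of the positions of the wells. Each of these relations needs more input than the single series $B(E,u)$.

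In this work we show that for \eqref{eq:H} this single series is enough. Let $B_{m,k}$ and $A_{m,k}$ be the coefficients of $u^mE^{m+1-2k}$ in $B$ and $A$. We construct a meromorphic function $b_k(s)$ from the first $k-1$ orders of perturbation theory, and prove that
\begin{equation}
B_{m,k}=b_k(m)\quad(\ell\mid m),\qquad\qquad
A_{m,k}=\frac{2\pi}p\cot\Big(\frac{2\pi m}p\Big)\,b_k(m)\quad(\ell\nmid m).
\label{eq:intro}
\end{equation}
Where the cotangent has a pole, $A_{m,k}$ is expressed through $b_k'(m)$.

Our results can be summarized as follows.
\begin{itemize}
\item In every degree, $B$ through order $g^N$ determines $A$ through order $u^{2N+2}$ by an explicit formula (Theorem~\ref{thm:main} and Corollary~\ref{cor:count}). The selection rule and the vanishing terms found in \cite{Gah} follow at all orders.
\item The series $A$ built from the barrier period gives the complete asymptotic expansion of the resonance widths (Theorem~\ref{thm:width}). This removes the assumption made in \cite{Gah}.
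\item The turning-point terms of the quantum bilinear identity are residues of an explicit global differential, at all orders and on any compact Riemann surface (Theorem~\ref{thm:bil}). This gives the general construction of the functions $H_K$ asked for in \cite{Gah}, and the elliptic cancellation conjectured in \cite{Koz}.
\end{itemize}

Several of our tools are borrowed. Mellin transforms of individual WKB orders were used to compute $A$ and $B$ by Zinn-Justin, Jentschura and Surzhykov \cite{ZJJ,JSZ}. It is also well known that the same differential operator generates the quantum correction on every cycle \cite{BDU,FKN,TU}. The step we add is that for \eqref{eq:H} this operator reduces to a polynomial of degree $k$ in the Mellin variable, which can be recovered from $B$. The leading behaviour of the widths was established by Harrell and Simon \cite{HS}, and all-orders matching has been carried out in exact and uniform WKB \cite{DDP,AC,DU}. We follow the uniform approach and supply error estimates. Finally, the all-orders cancellation in the bilinear identity has been shown in \cite{CT,KKK,DTU}, where the proof in \cite{CT} is for potentials meromorphic on the sphere. We do not claim that case as new.

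Section~\ref{sec:relation} introduces the quantum periods and states the relation. In Section~\ref{sec:A} we use it to obtain instanton functions. Section~\ref{sec:width} treats the resonance widths and Section~\ref{sec:bil} the bilinear identity. The last section lists some open problems. The proofs are given in the appendices.

\section{Quantum periods and the P/NP relation}
\label{sec:relation}

In the variables $x=\sqrt u\,q$, $\varepsilon=uE$, $\hbar=u$ the eigenvalue equation reads
\begin{equation}
\hbar^2\psi''+Q\psi=0,\qquad Q=2\varepsilon-W,\qquad W=x^2-2x^d .
\label{eq:schr}
\end{equation}
Its WKB solutions are $P^{-1/2}\exp(\pm\frac\ii\hbar\int P\,\dd x)$, where $P=\sum_{k\ge0}\hbar^{2k}P_{2k}$, $P_0=\sqrt Q$, solves
\begin{equation}
P^2+\frac{\hbar^2}2\Big\{\int^xP\,\dd x,\;x\Big\}=Q,
\label{eq:P}
\end{equation}
and $\{\cdot,x\}$ is the Schwarzian derivative. For small $\varepsilon>0$ the well is an interval $[x_0,x_1]$ containing the origin, and the barrier is the adjacent interval $[x_1,x_2]$. We denote the cycles around them by $\gamma_0$ and $\gamma_b$, and put
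\begin{equation}
B=\frac1{2\pi\hbar}\oint_{\gamma_0}P\,\dd x,\qquad X=\frac\ii\hbar\oint_{\gamma_b}P\,\dd x ,
\end{equation}
with orientations for which the classical terms are positive. We first expand each WKB order at $\varepsilon\to0^+$, and then set $\varepsilon=uE$, $\hbar=u$. Thus the monomial $u^mE^{m+1-2k}=\hbar^{2k-1}\varepsilon^{m+1-2k}$ comes from $P_{2k}$. One has
\begin{equation}
B=\sum_{m\in\ell\Zp}\ \sum_{0\le2k\le m+1}B_{m,k}\,u^mE^{m+1-2k}=E+O(u^\ell),
\end{equation}
and the solution of $B=j+\frac12$ is the Rayleigh-Schr\"odinger series of the $j$-th level.

\paragraph{The instanton function.} Let $t_k$ be the absolute value at $\frac12$ of the Bernoulli polynomial of degree $2k$, so that $t_0,t_1,t_2,t_3=1,\frac1{12},\frac7{240},\frac{31}{1344}$. The Stirling series of $\log[\Gamma(\frac12+B)/\sqrt{2\pi}]$ is
\begin{equation}
\Lambda(B)=B\log B-B+\sum_{k\ge1}\frac{(-1)^kt_k}{2k(2k-1)}\,B^{1-2k}.
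\end{equation}
We define
\begin{equation}
A=X-\Lambda(B)-B\log\frac uC,\qquad C=2^{d/p}.
\label{eq:Adef}
\end{equation}
In Section~\ref{sec:width} we show that this is the instanton function of \cite{JSZ}. We will also need the expansion
\begin{equation}
\Lambda(B)-B\log E=\sum_{m\in\ell\Zp}\ \sum_{k\ge0}\Lambda_{m,k}\,u^mE^{m+1-2k}.
\label{eq:Lmk}
\end{equation}
Since $B/E$ is a power series in $uE$ and $E^{-2}$ with constant term one, $\Lambda_{m,k}$ is a polynomial with rational coefficients in the $B_{m',k'}$ with $m'\le m$ and $k'\le k$.

\paragraph{Interpolation.} The degree of the potential enters through the factor
\begin{equation}
h_k(s)=\frac{2^{ds/p}\;\Gamma\big(\frac{ds}p+\frac12-k\big)}{\sqrt\pi\;\Gamma\big(1+\frac{2s}p\big)\,\Gamma(s+2-2k)} .
\label{eq:hk}
\end{equation}
At a point $m\in\ell\Zp$ it is finite and non-zero if $m\ge2k-1$, and it has a simple zero otherwise. We can therefore form the numbers
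\begin{equation}
R_{m,k}=\begin{cases}B_{m,k}/h_k(m),&m\ge2k-1,\\[2pt] \Lambda_{m,k}/h_k'(m),&m<2k-1,\end{cases}
\end{equation}
which depend only on $B$ through order $u^m$. We interpolate the first $k$ of them by
\begin{equation}
\rho_k(s)=\sum_{j=0}^{k-1}R_{j\ell,k}\prod_{\substack{0\le i<k\\ i\ne j}}\frac{s-i\ell}{(j-i)\ell}
\;+\;\frac{t_k\,d^k}{(2k)!}\prod_{i=0}^{k-1}(s-i\ell),
\label{eq:rho}
\end{equation}
and set $b_k(s)=h_k(s)\rho_k(s)$.

\begin{theorem}\label{thm:main}
For every $d\ge3$ one has $B_{m,k}=b_k(m)$ for all $m\in\ell\Zp$, and
\[
A=\frac{S_0}u+\sum_{m\ge1}\ \sum_{0\le2k\le m+1}A_{m,k}\,u^mE^{m+1-2k},\qquad
S_0=\frac{2^{1-2/p}\,\Gamma(\frac2p)\Gamma(\frac32)}{p\,\Gamma(\frac2p+\frac32)},
\]
where
\begin{equation}
A_{m,k}=\begin{cases}\dfrac{2\pi}p\cot\Big(\dfrac{2\pi m}p\Big)\,b_k(m),&\ell\nmid m,\\[9pt]
b_k'(m)+b_k(m)\log C-\Lambda_{m,k},&\ell\mid m.\end{cases}
\label{eq:main}
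\end{equation}
\end{theorem}

The proof is given in Appendices~\ref{app:weber} and~\ref{app:mellin}, and it does not use the bilinear identity. The mechanism is that $Q$ has only three monomials. Each WKB order of a period is then a polynomial in $\varepsilon\partial_\varepsilon$ applied to a hypergeometric integral. The well period and the barrier period sample this polynomial at different points.

\begin{corollary}\label{cor:count}
The perturbative function through order $g^N$ determines both $A$ and $B$ through order $u^{2N+2}$.
\end{corollary}
\begin{proof}
By \eqref{eq:rho} these data give $b_k$ for $k\le N+1$, hence all $B_{m,k}$ and $\Lambda_{m,k}$ with $k\le N+1$. No larger $k$ occurs for $m\le2N+2$.
\end{proof}

Let us note that the corollary has content already at genus one. There $u=|g|$, and the usual differential relation gives $A$ only through $g^{N-1}$. Moreover, for $d=3,4,6$ one has $\ell\le2$, so that the output contains the term $g^{N+1}$ of $B$. In these three cases iteration produces both series from the initial datum $B=E+O(g)$.

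\section{Instanton functions}
\label{sec:A}

\paragraph{Arbitrary degree.} The first two polynomials follow from \eqref{eq:rho} with no perturbative input. To obtain the third for all $d$ at once, we apply Lemma~\ref{lem:euler} to the standard form $(2QQ''''-7Q''^2)/(1536\,Q^{7/2})$ of $P_4$ modulo derivatives \cite{BOW}. The result is
\[
\rho_0=1,\qquad \rho_1=\frac{1+2ds}{48},\qquad \rho_2=\frac{21-4d(p^2+14p-1)s+28d^2s^2}{23040}.
\]
With $\alpha_m=\frac{2\pi}p\cot(\frac{2\pi m}p)\,h_0(m)$ one finds
\begin{align}
A&=\frac{S_0}u+\alpha_1\Big(E^2+\frac{p(2p+5)}{12(p+4)}\Big)u+\alpha_2\Big(E^3+\frac{p(4p+9)}{4(3p+8)}E\Big)u^2\notag\\
&\quad+\alpha_3\Big(E^4+\frac{p(6p+13)}{2(5p+12)}E^2+\frac{p^2(351+228p+20p^2-4p^3)}{240(p+4)(5p+12)}\Big)u^3+O(u^4),
\end{align}
where the term $u^m$ is valid whenever $\ell\nmid m$. For $p=5$ the brackets are proportional to $36E^2+25$, $92E^3+145E$ and $5328E^4+15480E^2+2485$, which are the septic polynomials of \cite{Gah}. For the quintic, $\cot\frac{2\pi}3<0$ gives $\alpha_1<0$, which confirms the sign advocated in \cite{Gah}. For the cubic, the second line of \eqref{eq:main} gives the known term $(\frac{141}8E^2+\frac{77}{32})u$.

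\paragraph{Decic potential.} Let us illustrate the interpolation for $d=10$, $\ell=4$, $k=3$. We take from \cite{Gah} the perturbative coefficients
\[
B_{4,0}=\tfrac{63}8,\qquad B_{4,1}=\tfrac{945}{16},\qquad B_{4,2}=\tfrac{5607}{128},\qquad B_{8,3}=\tfrac{1689321205}{4096}.
\]
Then $\Lambda_{4,3}=\frac1{24}B_{4,2}-\frac7{960}B_{4,1}+\frac{31}{8064}B_{4,0}=\frac{1459}{1024}$. Since $h_3'(4)=24$ and $h_3(8)=90090$, formula \eqref{eq:rho} becomes
\[
516096\,\rho_3(s)=31+7652\,s+71920\,s(s-4)+\tfrac{49600}3\,s(s-4)(s-8).
\]
This fixes $A_{m,3}$ for every $m$. In particular $A_{5,3}/A_{5,0}=\frac{49}{24}$. The decic instanton function of \cite{Gah}, rewritten in terms of $E$, has the ratio $\frac{1648801}{807576}$, which is the same number.

\paragraph{Selection rule.} The polynomials $\rho_k$ have rational coefficients. If $\ell\nmid m$ and $n=2m/p$, the reflection formula shows that $A_{m,k}$ is a rational multiple of $2^n\sqrt\pi\,\Gamma(-n)/\Gamma(\frac12-n)$, and hence of the constant $K_r$ of \cite{Gah} with $r\equiv-2m\pmod p$. If $\ell\mid m$, then Euler's constant and $\log2$ cancel in $h_k'(m)/h_k(m)+\log C$, and $A_{m,k}$ is rational. Finally, for $4\mid p$ the terms with $m\ge1$ and $m\equiv\frac p4\pmod{\frac p2}$ are absent at all orders, because they lie at the zeros of the cotangent.

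\section{The barrier period and the resonance widths}
\label{sec:width}

We now relate \eqref{eq:Adef} to the spectral problem. Let $\psi_+$ be the solution of \eqref{eq:schr} that decays along $\arg x=\pi/(d+2)$, which is the outgoing wave at $+\infty$. For even $d$ we put $\psi_-(x)=\psi_+(-x)$, and for odd $d$ we let $\psi_-$ be the solution that decays at $-\infty$. A resonance is a value of $E$ at which $\psi_+$ and $\psi_-$ are proportional.

\begin{theorem}\label{thm:width}
Fix an integer $j\ge0$. For small $u$ there is exactly one resonance $E_j$ in the disc $|E-j-\frac12|\le\frac12$. As $u\to0^+$, to all orders in $u$,
\begin{equation}
\im E_j\sim-\frac{\nu}{2\sqrt{2\pi}\,j!}\Big(\frac Cu\Big)^{j+\frac12}\,\frac{e^{-A(E,u)}}{\partial_EB(E,u)}\bigg|_{B(E,u)=j+\frac12},
\label{eq:width}
\end{equation}
where $\nu=1$ for odd $d$ and $\nu=2$ for even $d$.
\end{theorem}

The proof is in Appendix~\ref{app:width}. The quantization condition $1/\Gamma(\frac12-B)\propto(C/u)^Be^{-A}$ of \cite{JSZ} gives \eqref{eq:width} at one-instanton order. Conversely, \eqref{eq:width} determines a real series $A$ with polynomial coefficients uniquely. Indeed, the lowest coefficient of the difference of two such series would be a polynomial vanishing at all the points $j+\frac12$. Hence the instanton function is \eqref{eq:Adef}, and no other cycle contributes to it. Theorems~\ref{thm:main} and~\ref{thm:width} together express the whole expansion of the widths through Rayleigh-Schr\"odinger coefficients.

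\section{The quantum bilinear identity to all orders}
\label{sec:bil}

In this section $x$ is a coordinate of a fixed projective atlas on a compact Riemann surface $\mathcal C$, and $Q=Q_0+\hbar Q_1+\cdots$ is a series of meromorphic quadratic differentials. We assume that the set of zeros of $Q_0$ is non-empty, that these turning points are simple, and that all $Q_k$ are regular there. Let $\Sigma$ be the double cover $y^2=Q_0$. Equation \eqref{eq:P} defines a series $v=\dd\phi=P\,\dd x/\hbar$ of meromorphic differentials on $\Sigma$, odd under the exchange of the sheets.

Consider a variation $\mu$ of $U=Q/\hbar^2$, that is, a series of meromorphic quadratic differentials regular at the turning points. Linearizing \eqref{eq:P}, one finds that the induced variation of $v$ is $w=\lambda v$, where
\begin{equation}
\cL\lambda=\frac\mu{\phi'^2},\qquad \cL=2+\tfrac12\partial_\phi^2 .
\label{eq:lin}
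\end{equation}
Since $\partial_\phi=O(\hbar)$, the solution $\lambda$ is unique, and its coefficients are meromorphic functions on $\mathcal C$. We write $F$ for a primitive of $w$ and put $\xi=F/\phi'$. For two variations and a symplectic basis of cycles $\mathsf a_i,\mathsf b_i$ on $\Sigma$ we define
\[
\langle w_1,w_2\rangle=\sum_i\Big(\oint_{\mathsf a_i}w_1\oint_{\mathsf b_i}w_2-\oint_{\mathsf b_i}w_1\oint_{\mathsf a_i}w_2\Big).
\]

\begin{theorem}\label{thm:bil}
At each turning point, and to all orders in $\hbar$,
\begin{equation}
\res F_1w_2=\tfrac14\res\lambda_1\,\dd\lambda_2 .
\label{eq:local}
\end{equation}
If $w_1$ has no residues and $F_1$ is its primitive on $\Sigma$ cut along the basis cycles, then
\begin{equation}
\langle w_1,w_2\rangle=\pi\ii\sum\res\,\xi_1\mu_2\,\dd x ,
\label{eq:global}
\end{equation}
where the sum runs only over the points of $\Sigma$ above the poles of $Q$, $\mu_1$ and $\mu_2$.
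\end{theorem}

The proof and the derivations for this section are in Appendix~\ref{app:bil}. The local identity behind it is the relation between two forms of the Virasoro coadjoint-orbit symplectic form \cite{AS}. We combine it with an infinitesimal version of the Airy normal form, which is also invoked in \cite{DTU}. For potentials with double poles at fixed $\hbar$, a closely related statement follows from the work of Bertola and Korotkin \cite{BK} on the Goldman bracket.

\paragraph{Rational representatives.} Let $Q=2(\varepsilon-V)$, $w_1=-\hbar\partial_\hbar v$ and $w_2=\partial_\varepsilon v$. Then $\hbar^2F_1w_2=\sum_K\hbar^{2K}\Omega_K$ is the form studied in \cite{Gah}. A residue on $\Sigma$ at a branch point is twice the residue on the base. Therefore \eqref{eq:local} says that the residues of $\Omega_K$ are those of $G_K\,\dd x$ on the base, where
\begin{equation}
\sum_K\hbar^{2K}G_K=\frac{\hbar^2}2\,\big(\partial_\varepsilon\log P\big)\;\partial_x\big(\hbar\partial_\hbar\log P\big).
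\label{eq:G}
\end{equation}
For a polynomial of degree $d$ one has $G_K=O(x^{1-(d+2)K})$, and the turning-point sum vanishes. Up to a derivative, $G_K$ can be brought to the form $Q^{-K}\partial_xH_K$ of \cite{Gah} for every $K\ge2$. Namely,
\begin{equation}
\begin{gathered}
H_K=-\frac{Q^{K-1}}{2K}\,[\hbar^{2K-2}]\,\cM,\qquad \cK=\cL^{-2}\,\frac{2Q}{P^2},\\
\cM=2\cK^2+\cK_\phi^2+\tfrac14\cK_\phi\cK_{\phi\phi\phi}-\tfrac18\cK_{\phi\phi}^2 .
\end{gathered}
\label{eq:HK}
\end{equation}
Let $S'=\sqrt Q$ and $v_L=\{S,x\}/(2Q)$. The coefficients of $\cM$ are polynomials in $v_L$ and its $S$-derivatives, denoted by dots:
\[
\cM=\tfrac12+\hbar^2v_L+\hbar^4\big(\tfrac32v_L^2-\tfrac34\ddot v_L\big)+\hbar^6\big(2v_L^3-3v_L\ddot v_L-\tfrac{21}{16}\dot v_L^2+\tfrac38v_L^{(4)}\big)+\cdots .
\]
These terms reproduce the three Liouville-coordinate representatives $H_K/Q^{K-1}$ that were found by matching in \cite{Gah}.

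\paragraph{Elliptic potentials.} On the torus the sum \eqref{eq:global} can be evaluated for an arbitrary potential.

\begin{corollary}\label{cor:ell}
Let $Q=2(\varepsilon-V)$, where $V$ is elliptic with periods $1$ and $\tau$. Let $\delta$ be a variation of $\hbar$, $\varepsilon$, $\tau$ and $V$ that preserves the orders of the poles of $V$ and the residues of $v$. Then the periods $a_i=\oint_{\mathsf a_i}v$ and $a_i^D=\oint_{\mathsf b_i}v$ satisfy, to all orders,
\begin{equation}
\sum_i\big(\delta a_i\,\partial_\varepsilon a^D_i-\delta a^D_i\,\partial_\varepsilon a_i\big)=-\delta\tau\,\partial_\varepsilon U=-\frac{2\,\delta\tau}{\hbar^2}.
\label{eq:ell}
\end{equation}
\end{corollary}

Koz\c{c}az \cite{Koz} considers $U=g^{-2}(2gE-\mathrm{sd}^2(z;\mathsf m))$ and the residue-preserving variation
\[
\delta=g\partial_g-\frac{\mathsf m(1-\mathsf m)}{\frac12-\mathsf m}\,\partial_{\mathsf m}.
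\]
He conjectures that the total residue $\mathcal I=\sum\res\,(\int\partial_Ev)\,\delta v$, taken on a genus-one curve with coordinate $\mathrm{sn}\,z$, keeps its classical value $1/[g(\frac12-\mathsf m)]$. To see this, put $z=4Kx$ and $\tau=\ii K'/(2K)$, where $K$ and $K'$ now denote the complete elliptic integrals. In the coordinate $x$ one has $\partial_EU=32K^2/g$, and Legendre's relation gives $\delta\tau=\pi\ii/[8K^2(\frac12-\mathsf m)]$. The surface $\Sigma$ covers the genus-one curve twice, so the pairing \eqref{eq:ell}, with $\partial_E$ in place of $\partial_\varepsilon$, equals $-4\pi\ii\,\mathcal I$. Hence
\[
\mathcal I=\frac{\delta\tau\,\partial_EU}{4\pi\ii}=\frac1{g(\frac12-\mathsf m)}
\]
to all orders, as conjectured.

\section{Concluding remarks}

We have shown that the perturbative series of an anharmonic oscillator determines its instanton function constructively at any genus, and that this function controls the widths to all orders. The passive periods and the moduli are needed when the relation is derived from the bilinear identity, but for these oscillators they can be avoided.

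Let us mention two limitations. Theorem~\ref{thm:main} relies on $Q$ being a trinomial. For a general polynomial we do not have a formula in terms of one series, and one has to use the relations of \cite{KKK,CT,DTU}. Secondly, Theorem~\ref{thm:width} concerns the one-instanton sector. This is enough to identify $A$, but it does not prove the multi-instanton content of the quantization condition. It would be interesting to know whether \eqref{eq:main} has a counterpart for the Borel sums.

\appendix

\section{The Weber normal form}
\label{app:weber}

In this appendix we show that $A$ contains no logarithms and no negative powers of $E$. In the barrier we write $P=\ii\varkappa$, with $\varkappa=\sqrt{W-2\varepsilon}+O(\hbar^2)$. Near a simple turning point each term of $\varkappa\,\dd x$ has a unique primitive that is odd under the exchange of the sheets. Integrals from a turning point are understood in this sense, so that $X=2\hbar^{-1}\int_{x_1}^{x_2}\varkappa\,\dd x$.

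The next lemma is a version of the normal form for merging turning points \cite{AKT,Takei}. We include a proof because we need holomorphy in $\varepsilon$.

\begin{lemma}\label{lem:weber}
There are $r>0$ and series $z=\sum_k\hbar^{2k}z_k(x,\varepsilon)$, $\beta=\sum_k\hbar^{2k}\beta_k(\varepsilon)$ such that
\begin{equation}
W-2\varepsilon=z'^2(z^2-2\beta)-\frac{\hbar^2}2\{z,x\}.
\label{eq:normal}
\end{equation}
Each coefficient is holomorphic near $\{|x|\le r,\ \varepsilon=0\}$ and real for real arguments. Moreover $z_0'\ne0$ there, $z_0(x,0)=x+O(x^2)$ and $\beta_0(0)=0$.
\end{lemma}
\begin{proof}
Define $z_*=x+O(x^2)$ by $z_*^2=2\int_0^xy\sqrt{1-2y^p}\,\dd y$, and choose $r$ so that $z_*/x$ and $z_*'$ are holomorphic and non-zero near $|x|\le2r$. For $r<\varrho\le2r$ let $\mathcal Y_\varrho$ be the Banach algebra of series $\sum f_ix^i$ with $\sum|f_i|\varrho^i<\infty$, and let $\mathcal X_\varrho=\{f:f'\in\mathcal Y_\varrho\}$. The polynomial map $(z,\beta)\mapsto z'^2(z^2-2\beta)$ from $\mathcal X_\varrho\times\mathbb C$ to $\mathcal Y_\varrho$ sends $(z_*,0)$ to $W$. Its derivative at this point is
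\[
(f,c)\mapsto 2z_*z_*'\,(z_*f)'-2c\,z_*'^2 .
\]
This operator is invertible, since the value at $x=0$ fixes $c$, and one integration from $0$ then gives $z_*f$. The inverse function theorem gives $z_0$ and $\beta_0$, holomorphic in $\varepsilon$.

At order $\hbar^{2k}$, equation \eqref{eq:normal} is linear in $(z_k,\beta_k)$. Its operator is the derivative at $(z_0,\beta_0)$, which is still invertible for small $\varepsilon$. Its source is built from lower orders, and lies in $\mathcal Y_\varrho$ after a slight decrease of $\varrho$. This gives all orders by induction, and reality follows from uniqueness.
\end{proof}

Let $\varkappa_{\rm W}(z)=z-\beta/z+O(z^{-3})$ be the series $\varkappa$ for the potential $z^2-2\beta$. The chain rule for the Schwarzian derivative gives $\varkappa\,\dd x=\varkappa_{\rm W}\,\dd z$. Integrating over $|x|=r$, we obtain $B=\beta/\hbar$. Let $\Phi$ be the primitive of $\varkappa_{\rm W}/\hbar$ normalized by
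\[
\Phi(z)=\frac{z^2}{2\hbar}-B\log\big(z\sqrt{2/\hbar}\big)+O(z^{-2}).
\]
The known formula for the Voros coefficient of the Weber equation \cite{Voros,Takei}, with its classical part included, reads
\begin{equation}
\frac1\hbar\int_{\sqrt{2\beta}}^z\varkappa_{\rm W}\,\dd z=\Phi(z)+\tfrac12\Lambda(B).
\label{eq:voros}
\end{equation}

\begin{lemma}\label{lem:gap}
Put $\Psi(x)=\hbar^{-1}\int_x^{x_2}\varkappa\,\dd x$. For fixed $0<x\le r$ and small $\varepsilon$,
\begin{equation}
A=2\Phi(z(x))+2\Psi(x)-B\log(\hbar/C).
\label{eq:Amatch}
\end{equation}
In particular, $\hbar A$ is a series in $\hbar^2$ whose coefficients are holomorphic at $\varepsilon=0$.
\end{lemma}
\begin{proof}
The map $z_0$ sends $x_1$ to $\sqrt{2\beta_0}$. After the series $z$ and $\beta$ are substituted and re-expanded, the left-hand side of \eqref{eq:voros} is a primitive of $\varkappa/\hbar$ that is odd at $x_1$. Hence $X=2\Phi+\Lambda(B)+2\Psi$, which is \eqref{eq:Amatch}. The terms with $\log\hbar$ cancel. The rest is holomorphic at $\varepsilon=0$, because $z_0(x,0)\ne0$ and $x_2$ remains a simple turning point.
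\end{proof}

This is Hypothesis W of \cite{Gah} at the bottom of the well. Below it plays a role similar to that of the gap condition in the holomorphic anomaly approach \cite{CM}.

\section{Proof of the P/NP relation}
\label{app:mellin}

In this appendix we first define $\rho_k$ by the following lemma, and put $b_k=h_k\rho_k$. At the end we show that it coincides with \eqref{eq:rho}.

\begin{lemma}\label{lem:euler}
There is a polynomial $\rho_k\in\mathbb Q[s]$ of degree at most $k$ such that, for every cycle $\gamma$ on the spectral curve that avoids the turning points and $x=0,\infty$,
\begin{equation}
\oint_\gamma P_{2k}\,\dd x=\frac{2^{2k-1}\sqrt\pi}{\Gamma(\frac32-k)}\;\rho_k(\varepsilon\partial_\varepsilon+2k-1)\,I_k,\qquad I_k=\oint_\gamma x^{-2k}Q^{\frac12-k}\,\dd x .
\label{eq:euler}
\end{equation}
The coefficient of $s^k$ in $\rho_k$ is $(2d)^k\rho_k(0)/(2k-1)!!$.
\end{lemma}
\begin{proof}
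By induction from \eqref{eq:P}, $P_{2k}$ is a rational combination of monomials
\[
Q^{(j_1)}\cdots Q^{(j_l)}\,Q^{\frac12-k-l},\qquad j_i\ge1,\quad \textstyle\sum_i j_i=2k .
\]
If a factor $Q'$ is present, we write $Q'Q^{\alpha}=(Q^{\alpha+1})'/(\alpha+1)$ and integrate by parts. This lowers the number of factors $Q'$. We may thus assume that all $j_i\ge2$. Then $l\le k$, with equality only for the monomial containing $(Q'')^k$.

Write $Q=c_0+c_2x^2+c_dx^d$ and $\theta_e=c_e\partial_{c_e}$, and let $(y)_a=y(y-1)\cdots(y-a+1)$. Then $x^jQ^{(j)}=(2)_jc_2x^2+(d)_jc_dx^d$, and
\[
(c_2x^2)^a(c_dx^d)^b\,Q^{\frac12-k-a-b}=\frac{(\theta_2)_a(\theta_d)_b}{(\frac12-k)_{a+b}}\,Q^{\frac12-k}.
\]
Hence the period of a monomial is a polynomial of degree at most $l$ in $\theta_2,\theta_d$, applied to $I_k$. Rescaling $Q$ and $x$ shows that $\theta_0+\theta_2+\theta_d=\frac12-k$ and $2\theta_2+d\theta_d=2k-1$ on $I_k$. With $s=\theta_0+2k-1$ this gives
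\[
\theta_d=\frac{2s}p,\qquad \theta_2=k-\frac12-\frac{ds}p ,
\]
and \eqref{eq:euler} follows.

Only the monomial containing $(Q'')^k$ contributes to the coefficient of $s^k$. It is also the only one that survives at $s=0$, where $\theta_d=0$, because $Q^{(j)}$ is proportional to $c_d$ for $j\ge3$. Up to a common factor, its leading term is that of $(2\theta_2+d(d-1)\theta_d)^k$, namely $(2ds)^k$, and its value at $s=0$ is $2^k(k-\frac12)_k=(2k-1)!!$.
\end{proof}

\paragraph{The well period.} We take for $\gamma_0$ the circle $|x|=2\sqrt\varepsilon$ and expand $Q^{\frac12-k}$ in powers $(2x^d)^n$. The terms with $dn$ odd vanish by parity. For integer $j$ and half-odd $\alpha$, the residue at infinity gives
\[
\frac1{2\pi}\oint x^{2j}(2\varepsilon-x^2)^\alpha\,\dd x=\frac{\Gamma(j+\frac12)\Gamma(\alpha+1)}{\pi\,\Gamma(j+\alpha+\frac32)}\,(2\varepsilon)^{j+\alpha+\frac12}.
\]
We use this with $2j=dn-2k$, $\alpha=\frac12-k-n$ and $m=pn/2$. Then \eqref{eq:euler} becomes
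\begin{equation}
\frac1{2\pi}\oint_{\gamma_0}P_{2k}\,\dd x=\sum_{m\in\ell\Zp}b_k(m)\,\varepsilon^{m+1-2k}.
\label{eq:well}
\end{equation}

\paragraph{The barrier period.} Let
\[
J(t)=\frac1{\Gamma(\frac32)}\int_0^\infty x^{-2k}\,(W-t)_+^{1/2}\,\dd x,\qquad t=2\varepsilon,
\]
where $(\cdot)_+$ is the positive part. Differentiating the corresponding contour integral, one finds on $\gamma_b$
\[
\ii I_k=2(-1)^k\,\Gamma(\tfrac32-k)\,(-\partial_t)^kJ .
\]
From now on $n=2s/p$. For $\re s<-1$, two Beta integrals, first in $t$ and then in $x$, give
\[
\int_0^\infty t^{k-2-s}J(t)\,\dd t=\frac{2^n}p\,\frac{\Gamma(k-1-s)\,\Gamma(-n)}{\Gamma(k+\frac12-s-n)} .
\]
This is $O(|s|^{-2})$ on vertical lines, so the inverse Mellin integral converges absolutely. All poles lie in $\frac12\mathbb Z$. By the reflection and Stirling formulae, the integrand is $O(|s|^{-2}(ct)^{\re s})$ on the arcs $|s|\in\frac14+\mathbb Z$ to the right of the contour, for some constant $c>0$. For small $t$ we can therefore close the contour to the right. The result is a convergent series in powers of $\sqrt t$ with at most one factor $\log t$, and it may be differentiated term by term. We obtain
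\begin{equation}
\ii\oint_{\gamma_b}P_{2k}\,\dd x=-\frac{2(-1)^k\sqrt\pi}p\sum\res_s\;2^{s+n}\,\frac{\Gamma(2k-1-s)\,\Gamma(-n)}{\Gamma(k+\frac12-s-n)}\,\rho_k(s)\,\varepsilon^{s+1-2k}.
\label{eq:MB}
\end{equation}
Applying the reflection formula to the three gamma functions, we rewrite this as
\begin{equation}
\ii\oint_{\gamma_b}P_{2k}\,\dd x=\frac{2\pi^2}p\sum\res_s\;\big(\cot\pi s\,\cot\pi n-1\big)\,b_k(s)\,\varepsilon^{s+1-2k}.
\label{eq:cot}
\end{equation}
By \eqref{eq:MB}, poles can occur only at integers $s\ge2k-1$ and at $n\in\Zp$. There are four cases.
\begin{itemize}
\item \emph{Non-integer $s$.} Here $p$ and $n$ are odd. The denominator in \eqref{eq:MB} cancels the pole unless $dn\le2k-1$. For the remaining values we apply Lemma~\ref{lem:euler} to a small circle around $x=0$. The left-hand side of \eqref{eq:euler} vanishes. On the other hand, $I_k$ is a sum of non-zero multiples of $\varepsilon^{pn/2+1-2k}$ over exactly these $n$. Hence $\rho_k(pn/2)=0$, and there is no pole.
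\item \emph{$s=-1$, $k=0$.} By \eqref{eq:MB} the contribution is $S_0$.
\item \emph{$s=m\ge\max(1,2k-1)$, $\ell\nmid m$.} The function $b_k$ is regular at $m$, and \eqref{eq:cot} gives $\frac{2\pi}p\cot(\frac{2\pi m}p)\,b_k(m)\,\varepsilon^{m+1-2k}$.
\item \emph{$s=m\in\ell\Zp$.} Again $b_k$ is regular. The trigonometric factor is $\frac p{2\pi^2}(s-m)^{-2}+O(1)$, and the contribution is $[b_k'(m)+b_k(m)\log\varepsilon]\,\varepsilon^{m+1-2k}$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:well}, the logarithmic terms of $X$ add up to $B\log(uE)$. Inserting the four cases into \eqref{eq:Adef} and using \eqref{eq:Lmk}, we obtain \eqref{eq:main}. At this stage its second line holds for all $m\in\ell\Zp$ and all $k\ge0$. The coefficient $A_{0,0}$ vanishes, since $b_0(0)=1$ and $b_0'(0)+\log C=-1=\Lambda_{0,0}$.

It remains to identify $\rho_k$. Let $m\in\ell\Zp$. If $m\ge2k-1$, then \eqref{eq:well} gives $\rho_k(m)=R_{m,k}$. If $m<2k-1$, then $A_{m,k}=0$ by Lemma~\ref{lem:gap}. Since $h_k(m)=0$, this means $h_k'(m)\rho_k(m)=\Lambda_{m,k}$, and again $\rho_k(m)=R_{m,k}$. For $k\ge1$ one has
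\[
h_k'(0)=\frac{(-2)^k(2k-2)!}{(2k-1)!!},\qquad \Lambda_{0,k}=\frac{(-1)^kt_k}{2k(2k-1)},\qquad\text{so that}\qquad \rho_k(0)=\frac{(2k-1)!!\;t_k}{2^k(2k)!}.
\]
By Lemma~\ref{lem:euler} the coefficient of $s^k$ is $t_kd^k/(2k)!$. This coefficient and the values at $s=0,\ell,\dots,(k-1)\ell$ determine $\rho_k$, and they give \eqref{eq:rho}. For $k=0$ both definitions give $\rho_0=1$.
\end{proof}

\section{Asymptotics of the widths}
\label{app:width}

In this appendix we prove Theorem~\ref{thm:width}. We put $\hbar=u$ and $\varepsilon=uE$, re-expand all formal series in $u$ and truncate them. The symbol $O(u^\infty)$ denotes an error that is smaller than any prescribed power of $u$ when the truncation order is high enough. All estimates are uniform for $|E-j-\frac12|\le\frac12$. We write $x_*=2^{-1/p}$ for the positive zero of $W$.

\paragraph{The outgoing wave.} We use the standard WKB theorem \cite{Olver,Fed} in the following form. Suppose that a ray avoids the zeros of $W$, tends to infinity inside a Stokes sector, and that $\re\int\sqrt W\,\dd x$ is monotonic along it. Then the solution that decays along the ray can be normalized, holomorphically in $E$, so that it and its derivative are given there by the WKB series with relative error $O(u^\infty)$.

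Let $\alpha=\pi/(d+2)\le\pi/5$, and consider the rays $x=a+te^{\ii\alpha}$ with $a>0$, $a\ne x_*$. For $t>0$ one has $0<\arg x<\alpha$ and $0<\arg(2x^p-1)<\pi$. Hence the argument of $\sqrt{-W}\,\dd x=x\sqrt{2x^p-1}\,\dd x$ lies in $(\alpha,2\alpha+\frac\pi2)\subset(0,\pi)$, and the theorem applies. Continuing the WKB series above $x_*$, we obtain
\begin{equation}
\psi_+\simeq P^{-1/2}\exp\Big(\frac\ii u\int_{x_2}^xP\,\dd x\Big)\quad(x>x_*),\qquad
\psi_+\simeq e^{-\ii\pi/4}\varkappa^{-1/2}e^{\Psi}\quad(0<x<x_*),
\label{eq:out}
\end{equation}
with relative error $O(u^\infty)$ on compact subsets. For odd $d$ the theorem applies to $\psi_-$ on $(-\infty,-r]$.

\paragraph{The well.} By Lemma~\ref{lem:weber}, the parabolic cylinder functions
\[
f_\pm=z'^{-1/2}D_{B-1/2}\big(\pm z\sqrt{2/u}\big),\qquad \tilde f=z'^{-1/2}D_{-B-1/2}\big(\ii z\sqrt{2/u}\big)
\]
solve \eqref{eq:schr} on $[-r,r]$ with $Q$ changed by $O(u^\infty)$. The large-argument expansion $D_{B-1/2}(\zeta)\sim\zeta^{B-1/2}e^{-\zeta^2/4}(1+\cdots)$ is the unique formal solution with this leading term. Therefore $f_+\simeq(u/2)^{1/4}\varkappa^{-1/2}e^{-\Phi}$ near $x=r$. By \eqref{eq:out}, $\psi_+$ and $\cN f_+$ have the same Cauchy data at $x=r$ up to a relative error $O(u^\infty)$, where $\cN=e^{-\ii\pi/4}(2/u)^{1/4}e^{\Phi+\Psi}$. By \eqref{eq:Amatch},
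\begin{equation}
|\cN|^2=\sqrt{2/u}\;\big|e^{A}(u/C)^B\big| .
\label{eq:N}
\end{equation}

Introduce the weight $\omega(x)=(1+|x|/\sqrt u)^{\re E-1/2}e^{-z_*^2/2u}$. Since $z=z_*+O(u)$ and $B=E+O(u)$, on $[0,r]$ one has $f_+=O(\omega)$ and $\tilde f=O(1/\omega)$. A derivative costs at most a factor $1/u$, and the Wronskian of $f_+$ and $\tilde f$ is of size $u^{-1/2}$. Moreover, $\omega(x')/\omega(x)$ is bounded for $0\le x\le x'\le r$. Variation of constants from $x=r$ thus gives a Volterra equation for $\psi_+/(\cN\omega)$ with kernel $O(u^\infty)$. Consequently
\begin{equation}
\psi_+/\cN=f_++O(u^\infty\omega)
\label{eq:inner}
\end{equation}
on $[0,r]$, and the same holds for the derivatives. Likewise, a multiple of $\psi_-$ equals $f_-+O(u^\infty\omega)$ on $[-r,0]$.

The Wronskian of $f_+$ and $f_-$ is $2\sqrt{\pi/u}\,/\,\Gamma(\frac12-B)$. Evaluating the Wronskian of $\psi_\pm$ at $x=0$, we see that the resonances are the zeros of a holomorphic function $1/\Gamma(\frac12-B)+O(u^\infty)$. By Rouch\'e's theorem there is exactly one zero $E_j$ in the disc. It differs by $O(u^\infty)$ from the real solution of $B=j+\frac12$, which may therefore replace $E_j$ in all the approximations above. At this value $f_-=(-1)^jf_+$. Comparing the Cauchy data of the proportional solutions $\psi_\pm$ at $x=0$, we conclude that at the resonance \eqref{eq:inner} holds on the whole of $[-r,r]$.

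\paragraph{The norm.} Take a small $\eta>0$ and put $x_+=x_*+\eta$. Let $I=[-x_+,x_+]$ for even $d$, and $I=(-\infty,x_+]$ for odd $d$. The function $\psi_+/\cN$ is exponentially small in $L^2(I\setminus[-r,r])$. Away from the outer turning points this follows from the WKB estimates. Within distance $\eta$ of them, Gronwall's inequality bounds $\psi_+$ by $O(e^{c\eta/u})$, while $|\cN|\ge e^{S_0/3u}$.

It remains to compute $\int f_+^2\,\dd x=\int z'^{-2}D_j^2\,\dd z$. We differentiate \eqref{eq:normal} with respect to $\varepsilon$ and regard $\partial_\varepsilon z$ as a function of $z$. With $T=z^2-2\beta$ this gives
\[
2\,\partial_\varepsilon\beta-\frac2{z'^2}=\Big(2T\partial_z+\partial_zT-\frac{\hbar^2}2\partial_z^3\Big)\partial_\varepsilon z ,
\]
where $\partial_zT=2z$ acts by multiplication. The operator on the right is skew-adjoint and annihilates $D_j^2$. Hence its integral against $D_j^2$ reduces to exponentially small boundary terms. Using $\partial_\varepsilon\beta=\partial_EB$, $\int D_j(\zeta)^2\,\dd\zeta=\sqrt{2\pi}\,j!$ and \eqref{eq:N}, we find
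\begin{equation}
\int_I|\psi_+|^2\,\dd x=\sqrt{2\pi}\,j!\;\partial_EB\;e^A\,(u/C)^{j+\frac12}\,\big(1+O(u^\infty)\big).
\label{eq:norm}
\end{equation}

\paragraph{The flux.} Equation \eqref{eq:schr} implies $(u\im\bar\psi_+\psi_+')'=-2\im E_j\,|\psi_+|^2$. For real $E$ the series $P$ is real at $x_+$, so by \eqref{eq:out} the flux $u\im\bar\psi_+\psi_+'$ equals $1+O(u^\infty)$ there. At the left end of $I$ the flux vanishes for odd $d$, and has the opposite value for even $d$. Thus
\[
-2\im E_j\int_I|\psi_+|^2\,\dd x=\nu+O(u^\infty).
\]
Together with \eqref{eq:norm}, this proves \eqref{eq:width}. \qed

\section{The quantum bilinear identity}
\label{app:bil}

In this appendix we prove the statements of Section~\ref{sec:bil}. Equation \eqref{eq:P} reads $U=\phi'^2+\frac12\{\phi,x\}$. Under $\delta\phi'=\lambda\phi'$ the Schwarzian derivative changes by $\lambda''-\lambda'\phi''/\phi'=\phi'^2\partial_\phi^2\lambda$, which gives \eqref{eq:lin}. In terms of $\xi=\delta\phi/\phi'$ the same equation is
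\begin{equation}
\cD\xi:=2U\xi'+U'\xi+\tfrac12\xi'''=\mu .
\label{eq:D}
\end{equation}

\begin{lemma}\label{lem:reg}
Suppose that at $x=0$ the function $Q_0$ has order $e\le1$, the $Q_k$ have order at least $\min(e,0)$, and the coefficients of $\mu$ have order at least $e-1$. If a formal Laurent series $\xi=\sum\hbar^k\xi^{(k)}$ with coefficients meromorphic in $x$ solves \eqref{eq:D}, then all its coefficients are holomorphic at $x=0$.
\end{lemma}
\begin{proof}
If the lower coefficients are holomorphic, then $2Q_0\partial_x\xi^{(k)}+Q_0'\xi^{(k)}=O(x^{e-1})$. A leading term $x^i$ of $\xi^{(k)}$ with $i\le-1$ would produce a non-zero multiple of $(2i+e)x^{i+e-1}$ on the left. This is impossible, since $2i+e<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bil}]
By \eqref{eq:lin} one has $\xi_1\mu_2\,\dd x=F_1(2\lambda_2+\frac12\partial_\phi^2\lambda_2)\,\dd\phi$. Since $\partial_\phi F_1=\lambda_1$, this can be written as
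\begin{equation}
F_1w_2=\tfrac12\,\xi_1\mu_2\,\dd x+\tfrac14\,\lambda_1\,\dd\lambda_2-\tfrac14\,\dd\big(F_1\partial_\phi\lambda_2\big).
\label{eq:key}
\end{equation}
An odd differential has no residue at a branch point. Hence, at a turning point, $F_1$ is meromorphic on $\Sigma$, and adding a constant to it changes none of the residues in \eqref{eq:key}. We choose $F_1$ odd. Then $\xi_1$ is meromorphic in $x$, and it is holomorphic by Lemma~\ref{lem:reg} with $e=1$. The first term on the right of \eqref{eq:key} therefore has no residue, which proves \eqref{eq:local}.

The reciprocity law gives $\langle w_1,w_2\rangle=2\pi\ii\sum\res F_1w_2$, summed over all points of $\Sigma$. We insert \eqref{eq:key}. The exact term has no residues, and the residues of the global meromorphic form $\lambda_1\dd\lambda_2$ add up to zero. This leaves \eqref{eq:global}.
\end{proof}

\paragraph{The functions $H_K$.} For the pair of variations in \eqref{eq:G} one has $\lambda_1=1-\hbar\partial_\hbar\log P$ and $\lambda_2=\partial_\varepsilon\log P$. Thus $\sum\hbar^{2K}G_K\,\dd x=-\frac{\hbar^2}2\lambda_2\,\dd\lambda_1$. Equation \eqref{eq:lin} gives $\cL\lambda_1=2Q/P^2=Q\,\cL\lambda_2$, so that $\lambda_1=\cL\cK$. Let $\equiv$ denote equality up to exact forms. The operator $\cL$ is symmetric with respect to $\dd\phi$ and commutes with $\partial_\phi$. Hence
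\[
\lambda_2\,\dd\lambda_1\equiv(\cL\lambda_2)\,\dd\cK=Q^{-1}(\cL^2\cK)\,\dd\cK=Q^{-1}\dd\cM .
\]
For any function $f$ one has $Q^{-K}\dd(Q^{K-1}f)\equiv KQ^{-1}\dd f$, and \eqref{eq:HK} follows. In the coordinate $S$, equation \eqref{eq:P} becomes the same equation for $P/\sqrt Q$, with right-hand side $1-\hbar^2v_L$. Since also $\partial_\phi=\hbar(\sqrt Q/P)\partial_S$, the coefficients of $\cM$ are differential polynomials in $v_L$.

\begin{proof}[Proof of Corollary~\ref{cor:ell}]
Choose a point $x_\circ$ that is neither a zero nor a pole of $Q$. Let $\chi=\frac1{2\pi\ii}\partial_x\log\vartheta_1(x-x_\circ)$, where $\vartheta_1$ is the odd theta function of the lattice. Then $\chi(x+1)=\chi(x)$ and $\chi(x+\tau)=\chi(x)-1$. The variation at fixed $x$ satisfies $\delta U(x+\tau)=\delta U(x)-\delta\tau\,U'(x)$. Therefore
\[
\mu_1=\delta U-\delta\tau\,\cD\chi
\]
is elliptic, and the corresponding differential is $w_1=\delta v-\delta\tau\,\dd(\chi\phi')$. It has no residues. Its periods are $\delta a_i$ and $\delta a_i^D$, because the second term accounts for the motion of the endpoint of a cycle lifted to the $x$-plane.

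We apply \eqref{eq:global} with the constant $\mu_2=\partial_\varepsilon U$. At a pole of $V$ the order of $\mu_1$ is lower than that of $Q$ by at most one. By Lemma~\ref{lem:reg}, with $F_1$ chosen odd if the pole is a branch point, $\xi_1$ is holomorphic there and gives no contribution. At each of the two points above $x_\circ$ the function $\xi_1+\delta\tau\,\chi$ is holomorphic, so the residue of $\xi_1\mu_2\,\dd x$ is $-\mu_2\,\delta\tau/(2\pi\ii)$. Hence $\langle w_1,w_2\rangle=-\mu_2\,\delta\tau$.
\end{proof}

\end{document}
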